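\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\pl}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\spec}{spec}

\begin{document}
\title[Domain monotonicity for Dirac operators]{On domain monotonicity for
planar Dirac operators with local boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

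\begin{abstract}
Let $\Om$ be a bounded planar domain with smooth boundary and let $E(\Om)$ be
the lowest positive eigenvalue of the Dirac operator on $\Om$ with the
infinite mass boundary condition. We settle the question whether $E(\Om)$
decreases when $\Om$ is enlarged. Among simply connected domains it does,
strictly, for every nonnegative mass and also for the more general quantum
dot boundary conditions. Among doubly connected domains it does not.

The positive result rests on a pointwise inequality for ground states, which
a maximum principle carries along a deformation of the disc. The
counterexample comes from a forced crossing of eigenvalues in a family of
corrugated annuli.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\Om\subset\C$ be a bounded domain with smooth boundary and let $D$ be the
Euclidean Dirac operator with mass $m\ge0$. The standard way of confining a
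Dirac particle to $\Om$ is the \emph{infinite mass} boundary condition of
M.~Berry and R.~Mondragon \cite{BM}. It is the case $b=1$ of a family of local
selfadjoint boundary conditions, indexed by $b>0$, which are used to model
graphene quantum dots. We write $E(\Om)$ for the lowest positive eigenvalue.

The eigenvalues of the Dirichlet Laplacian decrease when the domain grows,
because test functions can be extended by zero. This argument is not available
for $D$, which is not semibounded and whose eigenfunctions do not vanish on
the boundary. In the latter respect the problem resembles the Robin problem,
for which monotonicity fails in general, see \cite{GS}.

Much recent work concerns the dependence of $E(\Om)$ on $\Om$. For $m=0$,
$b=1$ and simply connected $\Om$, the paper \cite{BFSV} proves
$E(\Om)^2\ge2\pi/|\Om|$. An upper bound for convex domains is given in
\cite{LO}. In \cite{ABLO} a nonlinear variational principle is established and
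used to show that
\begin{equation}\label{EqABLO}
 E(\Om)\le\frac{|\pl\Om|}{|\Om|+\pi r^2}\,E(\DD)
\end{equation}
for simply connected $\Om$ with inradius $r$, where $\DD$ is the unit disc.
Rectangles are studied in \cite{BK}. None of these results compares two
general nested domains, and to our knowledge it has remained open whether
\begin{equation}\label{EqQuestion}
 \Om'\subset\Om\quad\text{implies}\quad E(\Om')\ge E(\Om).
\end{equation}

The purpose of this paper is to decide \eqref{EqQuestion}. Theorem
\ref{ThmMono} shows that it holds, with strict inequality, for all simply
connected domains $\Om'\subsetneq\Om$ and all $m\ge0$, $b>0$. Comparison with
an inscribed disc then implies \eqref{EqABLO}. For $m=0$ monotonicity extends
to simply connected domains of finite area with no boundary regularity.
Theorem \ref{ThmFail} shows that \eqref{EqQuestion} is false for doubly
connected domains. We do not treat the higher eigenvalues.

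Both proofs are deformation arguments. The derivative of $E$ under a motion of
the boundary is governed by a density on $\pl\Om$, the pressure of the ground
state. We prove that the pressure is positive by deforming $\Om$ to a disc and
showing that a certain pointwise inequality cannot be lost on the way. The
main new ingredient is the identity \eqref{EqKey}. For annuli we exhibit a
deformation along which the ground state changes its symmetry type. At some
moment it must then be multiple, and this produces negative pressure.

Section 2 describes the boundary value problem and its behavior under a change
of the domain. Section 3 contains the maximum principle, the two theorems and
their consequences. The computation on a model strip which is needed for
Theorem \ref{ThmFail} is postponed to Section 4.

\section{Preliminaries}

We write $z=x+iy$, $\pl=\frac12(\pl_x-i\pl_y)$ and
$\db=\frac12(\pl_x+i\pl_y)$. Unless stated otherwise, a \emph{domain} is a
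bounded connected open subset of $\C$ with $C^\infty$ boundary. The outer unit
normal $n$ is regarded as a complex number. We denote by $\pl_\tau$ the
derivative in the tangential direction $in$, and define the curvature $\kappa$
by $\pl_\tau n=i\kappa n$. Boundary integrals are taken with respect to arc
length.

\subsection{The boundary value problem}

Fix $m\ge0$ and $b>0$. Let $D_\Om$ be the realization in $L^2(\Om,\C^2)$ of
\[
 D=\begin{bmatrix} m&-2i\pl\\ -2i\db&-m\end{bmatrix}
\]
on
\begin{equation}\label{EqBC}
 \Dom(D_\Om)=\bigl\{\psi\in H^1(\Om,\C^2):\ \psi_2=ibn\psi_1
 \text{ on }\pl\Om\bigr\}.
\end{equation}
The equation $D\psi=\lambda\psi$ reads
\begin{equation}\label{EqSystem}
 -2i\db\psi_1=(\lambda+m)\psi_2,\qquad -2i\pl\psi_2=(\lambda-m)\psi_1 .
\end{equation}
For $\phi\in H^1(\Om,\C^2)$ and $\psi\in\Dom(D_\Om)$ integration by parts gives
\begin{equation}\label{EqGreen}
 \langle D\phi,\psi\rangle-\langle\phi,D\psi\rangle
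 =-i\int_{\pl\Om}\bigl(\bar n\phi_2\bar\psi_1+n\phi_1\bar\psi_2\bigr)
 =\int_{\pl\Om}\bigl(b^{-1}\phi_2\bar\psi_2-b\,\phi_1\bar\psi_1\bigr).
\end{equation}

\begin{prop}\label{PropBVP}
The operator $D_\Om$ is selfadjoint with compact resolvent, its eigenfunctions
are smooth on $\overline\Om$, and its spectrum does not meet $[0,m]$.
\end{prop}

\begin{proof}
For $m=0$ the condition \eqref{EqBC} is elliptic, and $D_\Om$ is selfadjoint
and invertible. This is the case $F=b$ of \cite[Prop.~3.1]{GL}. The mass is a
bounded symmetric term of order zero, so the first two assertions follow for
all $m$.

Now let $D_\Om\psi=\lambda\psi$ with $0\le\lambda\le m$ and $m>0$. By
\eqref{EqSystem} we have $-\Delta\psi_1=(\lambda^2-m^2)\psi_1$ in $\Om$ and
$2\bar n\db\psi_1=-b(\lambda+m)\psi_1$ on $\pl\Om$. Hence
\[
 4\int_\Om|\db\psi_1|^2+b(\lambda+m)\int_{\pl\Om}|\psi_1|^2
 =(\lambda^2-m^2)\int_\Om|\psi_1|^2\le0 .
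\]
So $\psi_1$ is holomorphic and vanishes on $\pl\Om$. Therefore $\psi_1=0$, and
then $\psi_2=0$ by \eqref{EqSystem}.
\end{proof}

Since $D_\Om$ is unbounded above, it has a lowest positive eigenvalue
$E(\Om)$, and $E(\Om)>m$. A nonzero eigenfunction for $E(\Om)$ will be called
a \emph{ground state}.

\subsection{Variation of the domain}

By a \emph{smooth family} we mean domains $\Om_s=\Phi_s(\Om)$, where the
$\Phi_s:\overline\Om\to\C$ are smooth embeddings which depend smoothly on $s$,
and $\Phi_0=\mathrm{id}$. Its normal velocity at $s=0$ is
$w=\Re(\bar n\,\pl_s\Phi_s|_{s=0})$. The \emph{pressure} of an eigenfunction
$\psi$ is the function
\begin{equation}\label{EqPressure}
 p_\psi=\frac1{2b}\,\pl_n\bigl(|\psi_2|^2-b^2|\psi_1|^2\bigr)
 \quad\text{on }\pl\Om .
\end{equation}
The following Hadamard formula is the planar form of the pressure balance in
the MIT bag model \cite{MIT}.

\begin{prop}\label{PropHad}
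For a smooth family the function $s\mapsto E(\Om_s)$ is continuous, and its
right derivative at $s=0$ is
\begin{equation}\label{EqHad}
 \min\Bigl\{-\int_{\pl\Om}p_\psi\,w:\ \psi\text{ a ground state of }D_\Om,\
 \|\psi\|=1\Bigr\}.
\end{equation}
\end{prop}

\begin{proof}
The normal of $\Om_s$ satisfies $n_s\circ\Phi_s=e^{i\vartheta_s}n$, where
$\vartheta_s$ is real and smooth and $\vartheta_0=0$. Extend $\vartheta_s$ to
$\overline\Om$ by a fixed linear extension operator and put
\[
 U_s\psi=|\det d\Phi_s|^{1/2}
 \bigl(\psi_1\circ\Phi_s,\ e^{-i\vartheta_s}\psi_2\circ\Phi_s\bigr).
\]
Then $U_s$ is unitary, and the operators $T_s=U_sD_{\Om_s}U_s^{-1}$ have the
common domain $\Dom(D_\Om)$ and coefficients which are smooth in $s$. Their
eigenvalues move continuously, and by Proposition \ref{PropBVP} none of them
crosses $0$. Thus $E(\Om_s)$ is continuous. The Riesz projection reduces the
problem near $E=E(\Om)$ to a smooth family of Hermitian matrices. First order
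perturbation theory \cite[Ch.~II]{Kato} then shows that the right derivative
is the minimum of $\langle\dot T_0\psi,\psi\rangle$ over normalized ground
states.

Let $\psi_s=U_s^{-1}\psi$, and let $\dot\psi$ be its $s$--derivative at $s=0$
and at a fixed point $z$. Since $(D-E)\psi=0$ on $\overline\Om$, formula
\eqref{EqGreen} gives
\[
 \langle\dot T_0\psi,\psi\rangle
 =\frac d{ds}\Big|_{0}\bigl\langle(D-E)\psi_s,\psi_s\bigr\rangle_{\Om_s}
 =\langle(D-E)\dot\psi,\psi\rangle
 =\int_{\pl\Om}\bigl(b^{-1}\dot\psi_2\bar\psi_2-b\,\dot\psi_1\bar\psi_1\bigr).
\]
This number is real. So it equals $\frac1{2b}\int_{\pl\Om}\pl_sq_s|_{s=0}$,
where $q_s=|\psi_{s,2}|^2-b^2|\psi_{s,1}|^2$. As $q_s$ vanishes on $\pl\Om_s$,
we have $\pl_sq_s|_{s=0}=-w\,\pl_nq_0$ on $\pl\Om$, and \eqref{EqHad} follows.
\end{proof}

\subsection{Conformal covariance}\label{SSConf}

Let $m=0$, let $f:U\to\Om$ be locally conformal up to the boundary and map
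$\pl U$ to $\pl\Om$, and let $\sqrt{f'}$ be a holomorphic square root of $f'$.
Put
\[
 \phi=\bigl(\sqrt{f'}\;\psi_1\circ f,\ \overline{\sqrt{f'}}\;\psi_2\circ f\bigr).
\]
The normals are related by $n_\Om\circ f=n_Uf'/|f'|$. Hence the boundary
condition \eqref{EqBC} is preserved, and by the chain rule
$D\psi=\lambda\psi$ becomes
\begin{equation}\label{EqConf}
 D\phi=\lambda|f'|\phi .
\end{equation}

\section{The main results}

\subsection{A maximum principle for ground states}

In this subsection $\Om$ is simply connected. Let $\psi$ be a ground state,
let $E=E(\Om)$, and put
\[
 k=\sqrt{E^2-m^2}>0,\qquad t=\frac{b(E+m)}k,\qquad
 u=\psi_1,\qquad v=\frac{i(E+m)}k\,\psi_2 .
\]
Then \eqref{EqSystem} and \eqref{EqBC} take the form
\begin{equation}\label{Equv}
 \db u=\frac k2\,v,\quad \pl v=-\frac k2\,u\quad\text{in }\Om,
 \qquad v=-tnu\quad\text{on }\pl\Om .
\end{equation}
The function $\db(u\bar v)=\frac k2(|v|^2-|u|^2)$ is real, so the one--form
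$k\Re(u\bar v\,dz)$ is closed. Its restriction to $\pl\Om$ is zero, because
there $u\bar v\,dz=-it|u|^2|dz|$. Since $\Om$ is simply connected, the form
has a primitive $h$ which vanishes on $\pl\Om$. It satisfies
\begin{equation}\label{Eqh}
 \pl h=\frac k2\,u\bar v,\qquad \Delta h=k^2\bigl(|v|^2-|u|^2\bigr),\qquad
 \pl_nh=-kt|u|^2\ \text{ on }\pl\Om .
\end{equation}
We call $\psi$ \emph{positive} if $|u|^2>|h|$ everywhere on $\overline\Om$.
The next two lemmas show that this open condition is equivalent to the closed
condition
\begin{equation}\label{EqClosed}
 h\ge0\quad\text{and}\quad t^2|u|^2-|v|^2\ge(1+t^2)\,h
 \qquad\text{on }\overline\Om .
\end{equation}

\begin{lemma}\label{LemA}
A positive ground state satisfies \eqref{EqClosed}.
\end{lemma}

\begin{proof}
The function $u$ has no zeros. At an interior critical point of $h$ we
therefore have $v=0$, and then $\Delta h<0$ by \eqref{Eqh}. So $h$ has no
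interior minimum, and $h>0$ in $\Om$. It follows that
\[
 A=|u|^2-h\qquad\text{and}\qquad B=|v|^2+h
\]
are strictly positive on $\overline\Om$. From \eqref{Equv} and \eqref{Eqh} we
get $\pl A=\bar u\,\pl u$ and $\db B=\bar v\,\db v$. Since
$\pl\db u=-\frac{k^2}4u$ and $\pl\db v=-\frac{k^2}4v$, a second
differentiation gives
\[
 \pl\db A=|\pl u|^2-\frac{k^2}4|u|^2,\qquad
 \pl\db B=|\db v|^2-\frac{k^2}4|v|^2 .
\]
Substituting $|u|^2=A+h$ and $|v|^2=B-h$ we find
\begin{align*}
 \pl\db\log A&=\frac{\pl\db A}A-\frac{|u|^2|\pl u|^2}{A^2}
  =-\frac{k^2}4-h\Bigl(\frac{k^2}{4A}+\frac{|\pl u|^2}{A^2}\Bigr),\\
 \pl\db\log B&=\frac{\pl\db B}B-\frac{|v|^2|\db v|^2}{B^2}
  =-\frac{k^2}4+h\Bigl(\frac{k^2}{4B}+\frac{|\db v|^2}{B^2}\Bigr).
\end{align*}
Hence
\begin{equation}\label{EqKey}
 \Delta\log\frac BA
 =h\,\Bigl(\frac{k^2}A+\frac{k^2}B
   +\frac{4|\pl u|^2}{A^2}+\frac{4|\db v|^2}{B^2}\Bigr)\ge0 .
\end{equation}
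On $\pl\Om$ we have $B/A=t^2$. By the maximum principle $B\le t^2A$ on
$\overline\Om$, which is the second inequality in \eqref{EqClosed}.
\end{proof}

\begin{lemma}\label{LemB}
A ground state which satisfies \eqref{EqClosed} is positive.
\end{lemma}

\begin{proof}
By \eqref{EqClosed} we have $|v|\le t|u|$, and by \eqref{Eqh} we have
$|\nabla h|=k|u||v|$. Therefore
\[
 \Delta h\le k^2|v|^2\le kt\,|\nabla h| .
\]
Thus $\Delta h-\beta\cdot\nabla h\le0$ for a bounded vector field $\beta$.
Moreover $h\not\equiv0$, since otherwise \eqref{Eqh} would give $u\bar v=0$
and $|u|=|v|$, that is, $\psi=0$. The strong maximum principle and Hopf's
lemma \cite[Sec.~3.2]{GT} now show that $h>0$ in $\Om$ and $\pl_nh<0$ on
$\pl\Om$. The first inequality and \eqref{EqClosed} give
$|u|^2\ge(1+t^{-2})h>|h|$ in $\Om$. The second one and \eqref{Eqh} give
$|u|^2>0=|h|$ on $\pl\Om$.
\end{proof}

\begin{prop}\label{PropPos}
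On a simply connected domain every ground state $\psi$ is positive, and
\begin{equation}\label{EqPbound}
 p_\psi\ge\tfrac12\bigl(E-m+b^2(E+m)\bigr)|\psi_1|^2>0\qquad\text{on }\pl\Om .
\end{equation}
\end{prop}

\begin{proof}
We begin with $m=0$ and a disc, which by scaling we may take to be $\DD$.
Separation of variables gives $u=J_j(\lambda r)e^{ij\theta}$, $j\in\Z$, with
the eigenvalue equation $J_{j+1}(\lambda)=bJ_j(\lambda)$. Consider the
interval between $0$ and the first zero of $J_0$. On it $J_1/J_0$ increases
from $0$ to $\infty$. For $j<0$ the ratio $J_{j+1}/J_j$ is negative there. For
$j>0$ it is smaller than $J_1/J_0$, by Tur\'an's inequality
$J_{j-1}J_{j+1}<J_j^2$. So $E$ lies in this interval and $u=J_0(Er)$. This
function is real, positive and decreasing in $r$, and
$h=\frac12(u^2-J_0(E)^2)$. Thus $0\le h<u^2$, and the ground state is
positive.

In general let $f:\DD\to\Om$ be a Riemann map, which is smooth up to the
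boundary, and assume $f(0)=0$. The maps $z\mapsto f(sz)/s$, $0\le s\le1$,
define a smooth family $\Om_s$ which joins a disc to $\Om$. On $\Om_s$ we use
the mass $sm$. Transport these operators to the disc $\Om_0$ as in the proof
of Proposition \ref{PropHad}, and let
\[
 \mathcal G\subset[0,1]\times C^1(\overline\Om_0,\C^2)
\]
be the set of pairs $(s,\psi)$ in which $\psi$ is a normalized ground state at
time $s$. The lowest positive eigenvalue is continuous in $s$, for the same
reason as before, and the elliptic estimates are uniform in $s$. Hence
$\mathcal G$ is compact. Its fibers over $[0,1]$ are unit spheres of nonzero
complex vector spaces, so they are connected. It follows that $\mathcal G$ is
connected.

The quantities $t,u,v,h$ depend continuously on $(s,\psi)\in\mathcal G$, the
last three in the supremum norm after transport. So the positive ground states
form an open subset of $\mathcal G$. This subset is closed by Lemmas
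\ref{LemA} and \ref{LemB}, and it contains the fiber over $s=0$. It is
therefore all of $\mathcal G$.

Finally, by \eqref{EqClosed} the function $|v|^2-t^2|u|^2+(1+t^2)h$ is
nonpositive in $\Om$, and it vanishes on $\pl\Om$. Its outer normal derivative
is thus nonnegative. With \eqref{EqPressure} and \eqref{Eqh} this gives
\[
 p_\psi=\frac b{2t^2}\,\pl_n\bigl(|v|^2-t^2|u|^2\bigr)
 \ge\frac{bk}2\bigl(t^{-1}+t\bigr)|u|^2 ,
\]
which is \eqref{EqPbound}.
\end{proof}

\begin{remark}
The quotient $B/A$ has a classical relative. Under the spinor representation
of surfaces \cite{Fr}, a solution of \eqref{Equv} describes a surface in
$\R^3$. If $N_3$ is the vertical component of its normal, $H$ its mean
curvature and $X_3$ its height, then $(A-B)/(A+B)=N_3-HX_3$ for suitable
orientations. For constant $H$ this is the function used in J.~Serrin's height
estimate \cite{Se}. Here $H$ is not constant, and \eqref{EqKey} replaces the
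differential inequality of that case. Propagating a pointwise inequality for a
ground state by deformation from a ball is also a known device, see
\cite{SWYY}.
\end{remark}

\subsection{Monotonicity and its failure}

\begin{theorem}\label{ThmMono}
Let $m\ge0$ and $b>0$. If $\Om'\subsetneq\Om$ are simply connected domains,
then
\[
 E(\Om')>E(\Om).
\]
\end{theorem}

\begin{proof}
Suppose first that $\overline{\Om'}\subset\Om$. Then
$\overline\Om\setminus\Om'$ is diffeomorphic to $S^1\times[0,1]$. So there is
a smooth family of simply connected domains from $\Om'$ to $\Om$ whose normal
velocity is positive at all times. By Propositions \ref{PropHad} and
\ref{PropPos}, $E$ is continuous along this family and has negative right
derivative everywhere. Hence $E(\Om')>E(\Om)$.

For arbitrary simply connected $\Om'\subset\Om$ we apply this to the inner
parallel domains of $\Om'$ at small distance. By continuity we obtain
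$E(\Om')\ge E(\Om)$.

If $\Om'\ne\Om$, then some point of $\pl\Om$ lies outside $\overline{\Om'}$.
Indeed, otherwise the Jordan curve $\pl\Om$ would be contained in the Jordan
curve $\pl\Om'$, and the two would coincide. Push $\pl\Om$ slightly inward
near this point. By \eqref{EqHad} and \eqref{EqPbound} we get a simply
connected domain $\Om''\supset\Om'$ with $E(\Om'')>E(\Om)$. Since
$E(\Om')\ge E(\Om'')$, the theorem follows.
\end{proof}

\begin{remark}
Let $m=0$ and let $r$ be the inradius of a simply connected domain $\Om$.
Comparison with an inscribed disc gives $E(\Om)\le E(\DD)/r$. This implies
\eqref{EqABLO}, in view of Bonnesen's inequality
$r|\pl\Om|\ge|\Om|+\pi r^2$.
\end{remark}

For $m=0$ we can dispense with the regularity of the boundary. Let
$\Om\subset\C$ be any simply connected open set of finite area and let
$f:\DD\to\Om$ be a Riemann map. Then $|f'|^{1/2}\in L^4(\DD)$. By
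interpolation $|D_\DD|^{-1/2}$ maps $L^2$ into $H^{1/2}\subset L^4$, so
$D_\DD^{-1}$ is bounded from $L^{4/3}$ to $L^4$. We may therefore define
\begin{equation}\label{EqRough}
 E(\Om)^{-1}=\sup\spec\bigl(|f'|^{1/2}D_\DD^{-1}|f'|^{1/2}\bigr).
\end{equation}
By \eqref{EqConf} this agrees with the earlier definition when $\Om$ is
smooth.

\begin{cor}
Let $m=0$. The number \eqref{EqRough} does not depend on the choice of $f$,
and $E(\Om')\ge E(\Om)$ for all simply connected open sets $\Om'\subset\Om$ of
finite area.
\end{cor}

\begin{proof}
The maps $f_\rho(z)=f(\rho z)$, $\rho<1$, have smooth images, and
$f_\rho'\to f'$ in $L^2(\DD)$ as $\rho\to1$. So the operators in
\eqref{EqRough} converge in norm and $E(f_\rho(\DD))\to E(\Om)$. Let $g$ be a
Riemann map of $\Om'$ and let $\sigma<1$. Then
$g_\sigma(\DD)\subset f_\rho(\DD)$ for $\rho$ close to $1$. Apply Theorem
\ref{ThmMono}, let $\rho\to1$, and then let $\sigma\to1$. The case $\Om'=\Om$
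gives the independence of $f$.
\end{proof}

Simple connectivity entered the maximum principle through the normalization
$h=0$ on all of $\pl\Om$. The next theorem shows that the hypothesis cannot be
dropped.

\begin{theorem}\label{ThmFail}
Let $b=1$ and $m\ge0$. There are doubly connected domains $\Om'\subset\Om$
with
\[
 E(\Om')<E(\Om).
\]
\end{theorem}

\begin{proof}
Let first $m=0$. By Proposition \ref{PropDouble} below there is a doubly
connected domain $\Om$ with two linearly independent ground states $\phi$ and
$\chi$. Put $E=E(\Om)$.

On the boundary we have $2\db=n(\pl_n+i\pl_\tau)$ and
$2\pl=\bar n(\pl_n-i\pl_\tau)$. For any ground state $\psi$, equations
\eqref{EqSystem} and \eqref{EqBC} therefore give
\[
 \pl_n\psi_1=-E\psi_1-i\pl_\tau\psi_1,\qquad
 \pl_n\psi_2=E\psi_2+i\pl_\tau\psi_2 .
\]
Since $\psi_2=in\psi_1$ along $\pl\Om$, it follows that
\begin{equation}\label{EqPtan}
 p_\psi=(2E-\kappa)|\psi_1|^2-2\Im\bigl(\bar\psi_1\pl_\tau\psi_1\bigr).
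\end{equation}

The first component of a ground state cannot vanish on a boundary arc. If it
did, both components would vanish there. Extension by zero across the arc
would then give a weak, hence real analytic, solution of $D\psi=E\psi$ which
vanishes on an open set. So there is an arc on which $\phi_1\ne0$, and
$\chi_1/\phi_1$ is not constant on it. Consequently
$\phi_1\pl_\tau\chi_1-\chi_1\pl_\tau\phi_1\ne0$ at some point $z_0\in\pl\Om$.
A linear combination $\psi$ of $\phi$ and $\chi$ can thus be given arbitrary
values of $\psi_1(z_0)$ and $\pl_\tau\psi_1(z_0)$. By \eqref{EqPtan} we can
arrange that $p_\psi(z_0)<0$.

Let $\eta\ge0$ be a nonzero smooth function on $\pl\Om$ with support in
$\{p_\psi<0\}$. For small $s>0$ let $\Om_s\subset\Om$ be the domain with
boundary $\{z-s\eta(z)n(z):z\in\pl\Om\}$. The normal velocity is $w=-\eta$, so
the minimum \eqref{EqHad} is negative. Hence $\Om'=\Om_s$ has the required
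property for small $s$.

The strict inequality persists for all sufficiently small masses. Dilating
both domains by a factor $\ell$ divides the mass and the eigenvalues by
$\ell$, and in this way every $m>0$ is reached.
\end{proof}

\section{A crossing of eigenvalues on corrugated annuli}

In this section $m=0$ and $b=1$. We first show that corrugating one wall of a
strip moves the minimum of the lowest positive band away from zero
quasimomentum. We then bend the strip into an annulus and obtain the multiple
ground state used in the proof of Theorem \ref{ThmFail}.

Let $S=\{\zeta=x+iy:0<y<1\}$. On spinors $e^{i\xi x}\chi(y)$ the operator $D$
acts as
\[
 D(\xi)=\begin{bmatrix}0&\xi-\pl_y\\ \xi+\pl_y&0\end{bmatrix},\qquad
 \chi_2(0)=\chi_1(0),\quad \chi_2(1)=-\chi_1(1).
\]
In terms of $\chi_\pm=\chi_1\pm\chi_2$ the equation $D(\xi)\chi=\lambda\chi$
reads
\[
 \chi_-'=(\lambda-\xi)\chi_+,\qquad \chi_+'=-(\lambda+\xi)\chi_-,\qquad
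 \chi_-(0)=\chi_+(1)=0 .
\]
So the eigenvalues are $\pm\bigl(\xi^2+\pi^2(j+\frac12)^2\bigr)^{1/2}$,
$j=0,1,\dots$, and they are simple. The lowest positive one is
$\eps(\xi)=(\xi^2+\pi^2/4)^{1/2}$. For it $(\chi_+,\chi_-)$ is proportional to
$\bigl(\cos\frac{\pi y}2,\frac2\pi(\eps-\xi)\sin\frac{\pi y}2\bigr)$. The
normalized eigenfunction $\chi_\xi$ thus satisfies
\begin{equation}\label{EqDensity}
 |\chi_\xi(y)|^2=1+\frac{\xi}{\eps(\xi)}\cos\pi y .
\end{equation}

Let $\omega>0$. For $\xi\in\R/\omega\Z$ let $\mathcal H_\xi$ be the space of
spinors on $S$ with $\phi(\zeta+2\pi/\omega)=e^{2\pi i\xi/\omega}\phi(\zeta)$,
the squared norm being the mean of $|\phi|^2$ over a period cell. On
$\mathcal H_\xi$ we have $D=\bigoplus_{j\in\Z}D(\xi+j\omega)$, so that
$D^{-1}$ is compact and $\|D^{-1}\|\le2/\pi$. For a smooth positive function
$V$ on $\overline S$ with period $2\pi/\omega$, let $\Lambda(\xi,V)$ be the
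lowest positive eigenvalue of
\[
 D\phi=\Lambda V\phi,\qquad\phi\in\mathcal H_\xi .
\]
Its reciprocal is the largest eigenvalue of $V^{1/2}D^{-1}V^{1/2}$. Hence
$\Lambda$ is jointly continuous in $\xi$ and $V$, with the supremum norm on
$V$. The function $\Lambda(\cdot,1)$ has $\xi=0$ as its only minimum point in
$\R/\omega\Z$.

For $-1<c<1$ put
\[
 g_c(\zeta)=\zeta+\frac c{i\omega}\,e^{i\omega\zeta},\qquad
 V_c=|g_c'|=\bigl|1+ce^{i\omega\zeta}\bigr| .
\]
Since $\Re g_c'>0$ on the convex set $\overline S$, the map $g_c$ is injective
there.

\begin{lemma}\label{LemStrip}
There are $\omega>0$ and $c_0\in(0,1)$ such that $\xi=0$ is not a minimum
point of $\Lambda(\cdot,V_{c_0})$.
\end{lemma}

\begin{proof}
For fixed $\omega$ we have $V_c=1+cW_1+c^2W_2+O(c^3)$, where
\[
 W_1=e^{-\omega y}\cos\omega x,\qquad
 W_2=\tfrac12e^{-2\omega y}\sin^2\omega x .
\]
The eigenvalue $\Lambda(0,1)=\pi/2$ is simple, so $\Lambda(\xi,V_c)$ is real
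analytic near $(\xi,c)=(0,0)$. Put $\phi=e^{i\xi x}\chi_\xi$ and
$\eps=\eps(\xi)$. The spinor $W_1\phi$ contains only the momenta
$\xi\pm\omega$ and is therefore orthogonal to $\phi$. Expanding the eigenvalue
equation in $c$ we obtain
\[
 \Lambda(\xi,V_c)=\eps(\xi)-c^2\bigl(P(\xi)+R(\xi)\bigr)+O(c^3),
\]
where, by \eqref{EqDensity},
\begin{align*}
 P(\xi)&=\eps\,\langle W_2\phi,\phi\rangle
  =\frac14\int_0^1e^{-2\omega y}\bigl(\eps+\xi\cos\pi y\bigr)\,dy,\\
 R(\xi)&=\eps^2\bigl\langle(D-\eps)^{-1}W_1\phi,W_1\phi\bigr\rangle
  =\frac{\eps^2}4\sum_\pm\bigl\langle\bigl(D(\xi\pm\omega)-\eps\bigr)^{-1}
   e^{-\omega y}\chi_\xi,\ e^{-\omega y}\chi_\xi\bigr\rangle .
\end{align*}
Now let $\omega\to\infty$. Since $\eps'(0)=0$,
\[
 P'(0)=\frac14\int_0^1e^{-2\omega y}\cos\pi y\,dy
 =\frac1{8\omega}+O(\omega^{-2}).
\]
At $\xi=0$ the resolvents in $R$ have norm $O(\omega^{-1})$. Their
$\xi$--derivatives have norm $O(\omega^{-2})$, because $\pl_\xi D(\xi)$ is a
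constant matrix. The vectors $e^{-\omega y}\chi_\xi$ and
$e^{-\omega y}\pl_\xi\chi_\xi$ have norm $O(\omega^{-1/2})$. Hence
$R'(0)=O(\omega^{-2})$.

Fix $\omega$ so large that $P'(0)+R'(0)>0$. Then
\[
 \pl_\xi\Lambda(0,V_c)=-c^2\bigl(P'(0)+R'(0)\bigr)+O(c^3),
\]
and this is nonzero for all small $c>0$.
\end{proof}

\begin{prop}\label{PropDouble}
There is a doubly connected domain $\Om$ with real analytic boundary for which
$E(\Om)$ has multiplicity at least two.
\end{prop}

\begin{proof}
Take $\omega$ and $c_0$ from Lemma \ref{LemStrip}. For a positive integer $N$
and $0\le c\le c_0$ put
\[
 \delta=\omega/N,\qquad f=\delta^{-1}\exp(i\delta g_c).
\]
The map $g_c$ is injective and commutes with the translation by $2\pi/\delta$.
So $f$ maps the cylinder $\overline S/(2\pi/\delta)\Z$ conformally onto the
closure of a doubly connected domain $\Om_{c,N}$ with real analytic boundary.
The function
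\[
 V_{c,N}=|f'|=V_c\,e^{-\delta\Im g_c}
\]
has period $2\pi/\omega$, and it converges uniformly to $V_c$ as $N\to\infty$.

A square root of $f'$ on $\overline S$ changes sign under the translation by
$2\pi/\delta$. By Section \ref{SSConf}, spinors on $\Om_{c,N}$ therefore
correspond to spinors on $S$ which are antiperiodic under this translation.
These form the direct sum of the spaces $\mathcal H_\xi$, where $\xi$ runs
through the $N$--element set $\Xi_N=\delta(\Z+\frac12)/\omega\Z$.
Multiplication by $V_{c,N}$ preserves each summand. By \eqref{EqConf},
\[
 E(\Om_{c,N})=\min_{\xi\in\Xi_N}\Lambda(\xi,V_{c,N}).
\]
Let $M_{c,N}\subset\Xi_N$ be the set where this minimum is attained. Distinct
elements of $M_{c,N}$ give linearly independent ground states.

As $N\to\infty$ the mesh of $\Xi_N$ tends to zero and
$\Lambda(\cdot,V_{c,N})\to\Lambda(\cdot,V_c)$ uniformly. So the sets $M_{c,N}$
can accumulate only at minimum points of $\Lambda(\cdot,V_c)$. For $c=0$ they
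therefore converge to $\{0\}$. For $c=c_0$ they eventually avoid a fixed
neighborhood of $0$, by Lemma \ref{LemStrip}. Fix $N$ such that $M_{0,N}$ and
$M_{c_0,N}$ are disjoint.

Suppose that $M_{c,N}$ consisted of a single point for every $c\in[0,c_0]$.
Since $\Xi_N$ is finite and $\Lambda$ is continuous, this point would be
locally constant in $c$, hence constant. This contradicts the choice of $N$.
Thus $M_{c,N}$ has at least two elements for some $c$, and we take
$\Om=\Om_{c,N}$.
\end{proof}

\end{document}
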